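# Sample-to-sample fluctuations in the spin glass with a growing number of spin components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample-to-sample fluctuations $\Delta F\sim N^\mu$ of the free energy of the fully connected $m$-component spin glass when $m$ grows with the number of spins $N$. At every temperature below the transition, including zero, and for all $m\ge N^{4/13+\delta}$, we prove that the free energy is asymptotically Gaussian and compute its variance, amplitude included. For $m=N^a$ the exponent is $\mu=\max\{\frac15,\frac{1-a}3\}$. It therefore varies continuously for $a<\frac25$, and an explicit crossover function joins this regime to the large-$m$ limit.

## I. Introduction

The variation of the free energy from one sample to the next is a sensitive probe of the low-temperature phase of a spin glass. In the spherical model the free energy follows the largest eigenvalue of the coupling matrix, which gives $\mu=\frac13$ and a Tracy–Widom law [1]. For Ising spins, recent preprints [2] establish the long-predicted value $\mu=\frac16$.

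The vector spin glass with many components [3] is a third case. Hastings [4] and Aspelmeier and Moore [5] argued that at $m=\infty$ the spins condense into about $N^{2/5}$ dimensions, and Hastings proposed $\mu=\frac15$. Aspelmeier and Braun [6] obtained $\frac15\le\mu<\frac3{10}$ for $m=\infty$ from bond chaos, using replicas, a scaling ansatz and simulations. They conjectured that $\mu=\frac15$, and that at positive temperature the large-$m$ behavior sets in at $m\sim N^{2/5}$. Simulations at $m=\infty$ indicate a Gaussian ground state energy [7].

Rigorous work has concentrated on the ground state. Montanari and Sen [8] found its extensive energy. Esfandiari and Hajiaghayi [9] recently found its dimension and the energy correction of order $N^{3/5}$, also for $m$ proportional to $N^{2/5}$. The fluctuations are much smaller than this correction.

Here we keep $m$ finite and let it grow with $N$. The Hamiltonian is
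$$\mathcal H=-\frac1{\sqrt N}\sum_{i<j}J_{ij}\,s_i\cdot s_j,\qquad s_i\in\mathbb R^m,\quad |s_i|^2=m,\tag{1}$$
with independent standard Gaussian $J_{ij}$. The free energy per component is $F=-(T/m)\log\mathbb E_Se^{-\beta\mathcal H}$, where $\beta=1/T$ and $\mathbb E_S$ is the uniform average over spins. The cases $T=0$ and $m=\infty$ are defined as limits at fixed $N$. We write $E$ for the disorder average and $\Delta F$ for the standard deviation of $F$. Put
$$m_*=\Big(\frac{5(1-T)}{2-T}\Big)^{3/5}\Big(\frac{2N}{3\pi}\Big)^{2/5},\qquad \bar m=\min(m,m_*),\qquad r=\Big(\frac{\bar m}{m_*}\Big)^{5/3}.\tag{2}$$

Our main result is the following. *Fix $0\le T<1$ and $\delta>0$, and let $m=m(N)$ satisfy $N^{4/13+\delta}\le m\le\infty$. As $N\to\infty$, $(F-EF)/\Delta F$ converges in law to a standard Gaussian, and*
$$\Delta F=(1+o(1))\,\frac{1-T}4\,\sqrt{18+4r+3r^2}\,\Big(\frac{2N}{3\pi\bar m}\Big)^{1/3}.\tag{3}$$

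The value $\frac15$ is the end point $r=1$ of this formula. The main new content is the range $m\le m_*$, where the exponent is larger and where, to our knowledge, the fluctuations have not been determined before.

The proof matches two bounds on the free energy. The upper one uses Guerra's interpolation [10]. The lower one is a TAP bound [11], obtained by a conditional second moment in the spirit of Bolthausen [12] and combined with concentration as in Ref. [13]. The zero-temperature versions of the variational problem (8) and of the resolvent correction in Sec. III D appear in Ref. [9].

Section II states the two bounds and shows that they reduce $F$ to a weighted sum of eigenvalues. Section III proves the bounds. Section IV computes the distribution of the sum.

## II. Connection between the sample-to-sample fluctuations and the spectral edge

### A. Notation and a priori bounds

Let $W$ be the GOE matrix with $W_{ij}=J_{ij}/\sqrt N$ off the diagonal and independent diagonal entries of variance $2/N$. Let $S$ be the $N\times m$ matrix with rows $s_i$, and let $X=SS^T/Nm$. Then
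$$F=-\frac N2\Phi(W)+\frac12\operatorname{Tr}W,\qquad \Phi(W)=\frac{2T}{Nm}\log\mathbb E_S\,e^{\frac\beta2\operatorname{Tr}S^TWS}.\tag{4}$$
The term $\operatorname{Tr}W$ has variance $2$ and is negligible.

We write $\|\cdot\|$ for the operator norm, $\langle A,B\rangle=\operatorname{Tr}A^TB$, and $\operatorname{avg}$ for the average over sites. The function $\Phi$ is convex. Its gradient is the thermal average $\bar X$ of $X$, which is positive semidefinite with trace one. Hence $\Phi$ is increasing and $1$-Lipschitz in $\|\cdot\|$.

We first control the dependence on $m$:
$$|\Phi-\Phi_\infty|\le\frac{2\|W\|}m,\qquad \Phi_\infty(W)=\frac1N\max_{\mathsf C\succ0,\ \mathsf C_{ii}=1}\big[\langle W,\mathsf C\rangle+T\log\det\mathsf C\big].\tag{5}$$
This is a positive-temperature form of the rank-constrained Grothendieck inequality [8]. By the Gibbs principle, $\Phi$ is the supremum over laws of $S$ of $\langle W,\mathsf C\rangle/N-2T\,\mathrm{KL}/Nm$. Here $\mathsf C$ is the mean of $SS^T/m$ and KL is the entropy relative to the uniform law. Let $\sigma\sqrt m$ be the mean length of a standard Gaussian vector in $\mathbb R^m$, so that $1-\sigma^2\le1/m$.

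For the upper bound, give each spin the length of an independent standard Gaussian vector. The new law has relative entropy KL with respect to the standard Gaussian, and its matrix is $\mathsf C'=\sigma^2\mathsf C+(1-\sigma^2)I$. Since Gaussians maximize entropy, $\mathrm{KL}\ge-\frac m2\log\det\mathsf C'$.

For the lower bound, take independent $N(0,\mathsf C)$ columns and normalize the rows. This does not increase the relative entropy $-\frac m2\log\det\mathsf C$. The normalized matrix is $\sigma$ times the Gaussian one plus an uncorrelated remainder. Thus $\mathsf C$ becomes $\sigma^2\mathsf C$ plus a positive matrix of trace $N(1-\sigma^2)$, and (5) follows.

Keeping only the trace constraint in (5) gives, for $z$ above the spectrum,
$$\Phi(W)\le z-T+T\log T-\frac TN\log\det(z-W)+\frac{2\|W\|}m .\tag{6}$$

By (5) we may replace $m=\infty$ by $m=N^2$. We may also replace $T=0$ by $T=N^{-2}$. Indeed, confining each spin to an angle $N^{-2}$ around a ground state shows that this changes $\Phi$ by at most $C(1+\|W\|)N^{-2}\log N$. From now on $m$ is finite and $N$ is large. Constants $c,C$ are uniform in $m$ and in $N^{-2}\le T\le T_1$, for fixed $T_1<1$.

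We use standard concentration inequalities [14, 15]. An $L$-Lipschitz function, in Frobenius norm, of a GOE matrix or of a Haar matrix $O\in SO(N)$ is sub-Gaussian with variance $CL^2/N$. On $SO(N)$ the Poincaré inequality holds with constant $C/N$.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $W$, and let $\gamma_j$ be the point above which the semicircle law has mass $j/N$. Rigidity [16] states that for every $\tau'>0$, outside an event of probability smaller than any power of $N$,
$$|\lambda_j-\gamma_j|\le N^{-2/3+\tau'}\min(j,N+1-j)^{-1/3}\quad\text{for all }j.\tag{7}$$

### B. The condensate

Put $q=1-T$ and $c_T=1/(2-T)$. The occupations $y_j$ of the leading eigenvectors are defined as the minimizer in
$$\mathcal D=\min\Big\{\sum_j\big[(2-\gamma_j)y_j+c_Ty_j^2\big]:\ y_j\ge0,\ \sum_jy_j=q,\ y_j=0\text{ for }j>m\Big\}.\tag{8}$$
Thus $y_j=(\gamma_j-\nu)_+/2c_T$ for $j\le m$, with a chemical potential $\nu$. Let $k$ be the number of nonzero $y_j$. Set $\epsilon=1/k$ and $\kappa=2-\max(\nu,\gamma_m)$, with $\gamma_m=-2$ if $m>N$.

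For $j\le k$ we have $y_j=q/k+(\gamma_j-\bar\gamma)/2c_T$, where $\bar\gamma$ is the mean of $\gamma_1,\dots,\gamma_k$. The number $k$ is the largest integer up to $m$ for which this formula makes $y_k$ positive. Inserting $2-\gamma_j\simeq(3\pi j/2N)^{2/3}$ gives
$$k\simeq\bar m,\qquad\kappa\simeq\Big(\frac{3\pi k}{2N}\Big)^{2/3},\qquad y_j=\frac qk\Big[1+r\Big(\frac32-\frac52x_j\Big)+o(1)\Big]\tag{9}$$
uniformly for $j\le k$, where $x_j=(2-\gamma_j)/\kappa$. In particular $\kappa$, $2-\nu$, $y_j$, $\mathcal D$ and $N^{-2/5}$ are all at most $C\epsilon$.

We may assume $\delta\le0.01$. Define
$$\tau=\delta/10,\qquad\rho=\kappa N^{-\tau},\qquad x_0=\epsilon N^{4\tau},\qquad K=\lceil N\kappa\sqrt{x_0}\,\rceil .$$
Then $K\ge ckN^{2\tau}$. The assumption on $m$ enters through
$$\epsilon^{3/2}\le C\kappa N^{-20\tau},\qquad N^{-1/2+2\tau}\le\rho .\tag{10}$$

For a diagonal matrix $\Lambda$, let $g(\Lambda)$ be the Haar average of $\Phi(O\Lambda O^T)$. Let $W_0=O\operatorname{diag}(\gamma)O^T$ and
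$$\varphi(\chi)=\frac\beta2\chi^2-2\chi+T\log\chi,\qquad\Phi_0=2+\varphi(T)-\frac Tm\log[T(2-T)]-\mathcal D .$$
Call $e\in\mathbb R^N$ *admissible* if $e_j=0$ for $j>K$ and $|e_j|\le\kappa N^{-\tau/2}(k/j)^{1/3}$. In Sec. III we prove
$$g(\gamma)\ge\Phi_0-C\rho,\tag{11}$$
$$g(\gamma+e)\le\Phi_0+y\cdot e+C\rho\quad\text{for admissible }e,\tag{12}$$
$$E\max_{|u|=1}\Phi(W_0+\sqrt\rho\,uu^T)\le\Phi_0+C\rho .\tag{13}$$
The error $\rho$ is far larger than the fluctuations of $\Phi$, which will be of order $\kappa/k$. We now show that convexity closes this gap.

### C. The eigenvectors

Fix a spectrum $\Lambda$ obeying (7) with $\tau'=\tau/10$, and let $W=O\Lambda O^T$. Since $\|\Lambda-\gamma\|\le\rho$, Eqs. (11) and (13) hold with $\Lambda$ in place of $\gamma$. By convexity, $\Phi(W+\sqrt\rho\,uu^T)\ge\Phi(W)+\sqrt\rho\,u^T\bar Xu$. Therefore $E_O\|\bar X\|\le C\sqrt\rho$.

The semicircle average of $\log|z-x|$ is $z^2/4-1/2$ for $|z|\le2$. So (6), applied to $W_0$ at $z=2$, gives $\sup_O\Phi\le\Phi_0+C\epsilon$. By (11) and concentration, $\sup_O\Phi-\Phi(W)\le C\epsilon$ outside an event of probability $Ce^{-cN\epsilon^2}$.

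For antisymmetric $B$, convexity and Taylor's formula give
$$\Phi(e^BWe^{-B})-\Phi(W)\ge\operatorname{Tr}\big(B[W,\bar X]\big)-2\|W\|\,\|\bar X\|\,\|B\|_F^2 .$$
Optimizing over $B$ yields
$$\|[W,\bar X]\|_F^2\le8\|W\|\,\|\bar X\|\,\big(\sup_O\Phi-\Phi(W)\big).$$
The left side is the squared gradient of $\Phi$ on $SO(N)$. The Poincaré inequality and (9) now give
$$\operatorname{Var}_O\Phi\le\frac{C\epsilon\sqrt\rho}N\le CN^{-\tau/2}\Big(\frac\kappa k\Big)^2.\tag{14}$$

### D. The eigenvalues

Write $\Lambda=\gamma+e^{(1)}+e^{(2)}$, where $e^{(1)}$ is supported on $j\le K$ and $e^{(2)}$ on $j>K$. The function $g$ is convex and symmetric. Its gradient is therefore a probability vector ordered like its argument. Between $\gamma+e^{(1)}$ and $\Lambda$, the components of the gradient with $j>N/2$ are at most $C/N$. By (7),
$$|g(\Lambda)-g(\gamma+e^{(1)})|\le N^{-2/3+\tau'}K^{-1/3}+CN^{-1+\tau'}\le CN^{-\tau/4}\kappa/k .$$

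Next let $t_0=kN^{-0.7\tau}$. The vectors $\pm t_0e^{(1)}$ are admissible by (7) and (9). The convex function
$$t\mapsto g(\gamma+te^{(1)})-g(\gamma)-t\,y\cdot e^{(1)}$$
vanishes at $0$. By (11) and (12) it is at most $C\rho$ at $\pm t_0$. Its modulus at $t=1$ is thus at most $C\rho/t_0=CN^{-0.3\tau}\kappa/k$.

Spectra violating (7) contribute negligibly, because $|\Phi|\le\|W\|$. Together with (14) this proves
$$E\Big[\Phi(W)-g(\gamma)-\sum_jy_j(\lambda_j-\gamma_j)\Big]^2\le CN^{-\tau/2}\Big(\frac\kappa k\Big)^2.\tag{15}$$

## III. Calculating the free energy at fixed spectrum

It suffices to prove (11)–(13) for $m\le N^{2/5+\tau}$. Lowering a larger $m$ to this value leaves $y$ and $\kappa$ unchanged. By (5) it changes $\Phi$ and $\Phi_0$ by $O(\rho)$. We then have $k\le m\le CkN^\tau\le K$. Equation (10) gives, for any fixed $C$,
$$\frac KN\log N+\epsilon^{3/2}\log^CN+\epsilon\sqrt{\frac{Km\log N}N}\le\rho .\tag{16}$$
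We abbreviate $\vartheta=\rho/\epsilon$, which is $O(N^{-\tau})$.

### A. Single-site estimates

*The length constraint.* Let $x_1,\dots,x_m$ be independent Gaussians with means $\eta_a$ and variances $\chi_a\in[T/2,T]$. Let $\mathcal P_{\eta,\chi}$ be the density of $|x|^2$ at the point $m$. For a standard Gaussian vector this density is $\mathcal P_0=(1+O(1/m))/\sqrt{4\pi m}$. Comparing the two Gaussian densities on the sphere gives
$$\mathbb E_s\exp\Big[-\sum_a\frac{(s_a-\eta_a)^2}{2\chi_a}\Big]=e^{-m/2}\,\frac{\mathcal P_{\eta,\chi}}{\mathcal P_0}\prod_a\sqrt{\chi_a}.\tag{17}$$
Let $\bar\chi$ be the mean of the $\chi_a$, and put
$$b=\frac{|\eta|^2}m+\bar\chi-1,\qquad\omega=\frac1m\sum_a\Big(1-\frac{\chi_a}T\Big)(1+\eta_a^2),\qquad\Pi(b)=\frac{b^2}{2(2-\bar\chi+3|b|)} .$$
We claim that
$$\frac{2T}m\log\frac{\mathcal P_{\eta,\chi}}{\mathcal P_0}\le-\frac Tm\log[T(2-T)]-(1-\vartheta)\Pi(b)+\frac{CT\omega\log N}m+C\rho .\tag{18}$$

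To prove this, put $v=m^{-1}\sum_a(\chi_a^2+2\chi_a\eta_a^2)$ and $\chi_+=\max_a\chi_a$. In the characteristic function of $|x|^2$, substitute $4\chi_+^2t^2=z^2/(1-z^2)$ for the Fourier variable $t$. By concavity of the logarithm, its modulus is at most $(1-z^2)^{n_1}e^{-n_2z^2}$, where
$$n_1=\sum_a\frac{\chi_a^2}{4\chi_+^2}\ge cm,\qquad n_2=\sum_a\frac{\chi_a\eta_a^2}{2\chi_+^2},\qquad n_1+n_2=\frac{mv}{4\chi_+^2}.$$
Since $dt=(1-z^2)^{-3/2}dz/2\chi_+$, Fourier inversion bounds the density by $(1+C/m)/\sqrt{4\pi mv}$. This step only needs the $\chi_a$ to be comparable.

We apply this bound after tilting by $e^{-u|x|^2/2T}$, with $u=b/(2-\bar\chi+3|b|)$. Note that $|u|\le\min(\frac13,|b|)$ and $v/T\le2-\bar\chi+2|b|$. By the explicit Gaussian moment generating function, the Chernoff factor contributes at most
$$-ub+\frac{u^2v}{2T(1-|u|)}\le-\Pi(b)$$
to the left side of (18). The tilted value of $v$ is at least $v/(1+|u|)^3$. Also $v/T\ge\max(T/4,\ 2-T-2|b|-2\omega)$. The tilted density therefore contributes at most
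$$-\frac Tm\log[T(2-T)]+\frac{CT(|b|+\omega)\log N}m+\frac C{m^2}.$$
By (16), $C|b|\log N/m\le\vartheta\Pi(b)+C\rho$. This proves (18).

*A spin in a field.* For $V\in\mathbb R^m$ with $|V|^2=m(1-\chi)$, let $\pi_V\propto e^{h\cdot s}$ be the law on the sphere with mean $V$. Let $I(V)$ be its entropy relative to the uniform law.

The product formula for Bessel functions [17] gives $\mathbb E_se^{h\cdot s}=\prod_n(1+m|h|^2/j_n^2)$, where $j_n$ are the positive zeros of $J_{m/2-1}$. The logarithm of this product is concave in $|h|^2$. Consequently
$$\mathbb E_{\pi_V}e^{t\cdot(s-V)}\le e^{\chi^\perp|t|^2/2},\qquad\chi\le\chi^\perp=\frac{|V|}{|h|}\le\frac{m\chi}{m-1}.\tag{19}$$
The last two inequalities hold because the covariance has trace $m\chi$ and largest eigenvalue $\chi^\perp$, with multiplicity at least $m-1$.

We also have
$$-I(V)\ge\frac m2\log\chi-\frac12\log[\chi(2-\chi)]-\frac Cm.\tag{20}$$
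Indeed, $\pi_V$ minimizes the relative entropy at given mean. Under the uniform law, the cosine $t$ of the angle to $V$ has density $(1+O(1/m))\sqrt{m/2\pi}\,(1-t^2)^{(m-3)/2}$. As a trial law for $t$ take a Gaussian of mean $\sqrt{1-\chi}$ and variance $\chi^2/[m(2-\chi)]$, truncated at distance $\chi/4$ from the mean. Expanding $\log(1-t^2)$ to fourth order gives (20).

### B. Upper bound for a detached edge

We first treat a matrix whose $K$ leading eigenvalues have been raised and whose remainder is Gaussian. Let $U$ be a uniform $N\times K$ orthonormal frame, $P^\perp=1-UU^T$, and $G$ an independent GOE matrix. Put
$$W'=U\Theta U^T+P^\perp GP^\perp,\qquad\Theta=\operatorname{diag}(\gamma_j+\kappa+e_j)_{j\le K}.$$
Define $\Phi^\theta$ by adding $\frac12\beta Nm\,\theta\|X\|$ to the exponent in (4). Suppose that either $\theta=0$ and $e/2$ is admissible, or $e=0$ and $0\le\theta\le2\sqrt\rho$. We show that
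$$E\,\Phi^\theta(W')\le\Phi_0+q\kappa+y\cdot e+C\rho .\tag{21}$$
All nets below have mesh $N^{-30}$. Since $\beta\le N^2$, the resulting discretization errors are $O(N^{-2})$, and we omit them.

#### 1. Fixing the self-overlap

Write $S=UA+\xi$ with $\xi=P^\perp S$. A rotation of spin space taken from a net of size $N^{Cm^2}$ brings $\xi^T\xi/N$ within $N^{-20}$ of $\operatorname{diag}(Q)$. Here $Q$ belongs to a net of size $N^{Cm}$ in $[0,m]^m$. Let $\Phi_Q$ be $\Phi^\theta$ restricted to configurations already in this cell.

The Gibbs weight is invariant under these rotations, so $\Phi^\theta\le\max_Q\Phi_Q+Cm\log N/N$. As a function of $G$, $\Phi_Q$ has Lipschitz constant $|Q|/m$. Concentration and a union bound give
$$E_G\Phi^\theta\le\max_Q\Big[E_G\Phi_Q+C|Q|\sqrt{\frac{\log N}{Nm}}\Big]+C\rho .\tag{22}$$

#### 2. Interpolation

Let $p=\operatorname{diag}(p_a)$ with $p_a=(Q_a-T)_+$, and let $\Gamma_2$ be a standard Gaussian $N\times m$ matrix. Interpolate between $\frac\beta2\operatorname{Tr}\xi^TG\xi$ and $\beta\operatorname{Tr}\xi^T\Gamma_2\sqrt p$ in the exponent. By Gaussian integration by parts, the derivative of the mean logarithm of the partition function, in the direction of $G$, is the disorder and thermal average of
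$$\frac{\beta^2N}4\Big(\|\xi_1^T\xi_1/N-p\|_F^2-\|\xi_1^T\xi_2/N-p\|_F^2\Big),$$
where $\xi_1,\xi_2$ are two replicas. We drop the second term. If $\Phi_Q^0$ denotes the model containing $\Gamma_2$, then
$$E_G\Phi_Q\le E_{\Gamma_2}\Phi_Q^0+\frac\beta{2m}\sum_a\min(Q_a,T)^2 .\tag{23}$$

Realize the range of $U$ as that of an independent standard Gaussian $N\times K$ matrix $\Gamma_1$, and put $\Gamma=[\Gamma_1,\Gamma_2]$. We work on the event where

- $\Gamma^T\Gamma/N$ and $\Gamma_2^TP^\perp\Gamma_2/N$ are within $C\sqrt{K/N}$ of the identity in operator norm;
- every column of $P^\perp\Gamma_2$ has squared length $N(1+O(\rho))$;
- the bound (25) below holds.

Its complement has probability at most $e^{-N^c}$. It can be ignored because $\Phi_Q^0\le C(1+\|\Gamma_2\|/\sqrt N)$.

#### 3. Decoupling the sites

Fix also $A$ in a net of size $N^{CKm}$. This costs $CK\log N/N\le C\rho$ in $\Phi_Q^0$. Let $\chi_a$ be the point of $[T/2,T]$ closest to $Q_a$, and put
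$$\eta=UA+P^\perp\Gamma_2\sqrt p,\qquad Y=\frac{AA^T}{Nm},\qquad Z=\frac{A^TA}{Nm}+\frac pm .$$
Since $\chi_a=T$ whenever $p_a>0$, completing the square within the cell gives
$$\beta\operatorname{Tr}\xi^T\Gamma_2\sqrt p=-\sum_{i,a}\frac{(s_{ia}-\eta_{ia})^2}{2\chi_a}+N\sum_a\frac{Q_a+p_a}{2\chi_a}+O(\beta Nm\rho).$$
In the cell we also have $\|X\|\le\|Z\|+1/m$, $\operatorname{Tr}Y+m^{-1}\sum_aQ_a=1$ and $q\le\operatorname{Tr}Z\le1$.

We now drop the restriction to the cell and use (17) at each site. Including the constant in (23), component $a$ contributes $1/m$ times
$$\frac\beta2\min(Q_a,T)^2+T\frac{Q_a+p_a}{\chi_a}-T+T\log\chi_a\le2Q_a+\varphi(T)-\frac{T\alpha_a^3}{20},$$
where $\alpha_a=(1-Q_a/T)_+$. For $Q_a\ge T$ this is an equality. For $T/2\le Q_a<T$ it follows from $\varphi'(\chi)=\beta(\chi-T)^2/\chi$. For $Q_a<T/2$ it follows from $\log2-\frac58>\frac1{20}$.

Put $\alpha^3=m^{-1}\sum_a\alpha_a^3$. Up to $C\rho$, the cell contributes at most
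$$2+\varphi(T)+\langle\Theta-2,Y\rangle+\theta\|Z\|-\frac{T\alpha^3}{20}+\frac{2T}m\operatorname{avg}\log\frac{\mathcal P_{\eta_i,\chi}}{\mathcal P_0}.\tag{24}$$

#### 4. The cost of unequal spin lengths

We have $\eta=\Gamma B$ for a $(K+m)\times m$ matrix $B$ with $\|B\|_F^2\le Cm$. On our event, $\|B^TB/m\|_F$ and $\|\eta^T\eta/Nm\|_F$ both equal $(1+O(\vartheta))\|Z\|_F$.

For fixed $B$ and $\bar\chi$, the variables $b_i=|\eta_i|^2/m+\bar\chi-1$ are independent Gaussian polynomials of degree two. Their variance is $2\|B^TB/m\|_F^2$. Moments of such polynomials are comparable, so the Cauchy–Schwarz inequality gives
$$E\,\Pi(b)\ge\frac{Eb^2}{2\big(2-\bar\chi+C\sqrt{Eb^2}\big)},\qquad E\,\Pi(b)^2\le C\,(E\,\Pi(b))^2 .$$
For nonnegative summands, the lower-tail Bernstein inequality needs only second moments. It shows that $\operatorname{avg}\Pi(b_i)\ge(1-C\vartheta)E\,\Pi(b)$ except with probability $e^{-C'N\vartheta^2}$, where $C'$ grows with $C$. By (16) this permits a union bound over a net of $N^{CKm}$ pairs $(B,\bar\chi)$. Since $\bar\chi\ge T(1-\alpha)$, we obtain, simultaneously for all cells,
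$$\operatorname{avg}\Pi(b_i)\ge\frac{(1-C\vartheta)\|Z\|_F^2}{2-T+T\alpha+C\|Z\|_F}.\tag{25}$$

Two errors remain. The first is the term containing $\omega$ in (18). Cauchy–Schwarz gives $\operatorname{avg}\omega_i\le C\alpha(1+\sqrt m\|Z\|_F)$. By Young's inequality and (16), this term is therefore at most
$$CT\alpha\,(\epsilon+\sqrt\epsilon\,\|Z\|_F)\log N\le\frac{T\alpha^3}{40}+C\vartheta(\epsilon+\|Z\|_F^2).$$
The second is the concentration term in (22). Since $|Q|/m\le\sqrt\epsilon+\|Z\|_F$, Eq. (16) bounds it by $C\vartheta(\epsilon+\|Z\|_F^2)$.

#### 5. Optimization

Let $z_1\ge\dots\ge z_m$ be the eigenvalues of $Z$. Let $\ell_1\ge\dots\ge\ell_m$ be the $m$ largest among the numbers $\gamma_j+e_j$, $j\le K$, and $m$ copies of $2-\kappa$. The matrix $Z$ is the Gram matrix of the columns obtained by stacking $A/\sqrt{Nm}$ on $\sqrt{p/m}$. Von Neumann's trace inequality therefore gives
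$$\langle\Theta-2,Y\rangle\le(\kappa-2)\operatorname{Tr}Z+\sum_a\ell_az_a\le(\kappa+\nu-2)q+\sum_a(\ell_a-\nu)z_a .$$
The second step uses $\kappa+\nu\le2$ and $\operatorname{Tr}Z\ge q$.

Put $\Omega(\ell)=(\ell-\nu)_+^2/4c_T$. We claim that
$$\sum_a\Omega(\ell_a)\le\sum_{j\le m}\Omega(\gamma_j)+y\cdot e+C\rho .\tag{26}$$
With $\Omega_0=(\Omega-\Omega(2-\kappa))_+$, the left side is at most $m\Omega(2-\kappa)+\sum_j\Omega_0(\gamma_j+e_j)$. At $e=0$ this equals $\sum_{j\le m}\Omega(\gamma_j)$. The function $\Omega_0$ has right derivative $y_j$ at $\gamma_j$. Its second derivative is bounded, apart from a jump in slope of at most $C\epsilon$ at $2-\kappa$.

Only $j\le2k$ contribute. The smooth part of the Taylor remainder is at most $C\sum_{j\le2k}e_j^2\le C\rho$. The kink can be crossed only if $|j-k|\le CkN^{-\tau/2}$ or $j\le CkN^{-3\tau/2}$. The sum of $C\epsilon|e_j|$ over these indices is again at most $C\rho$. This proves (26).

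It remains to bound
$$\sum_a(\ell_a-\nu)z_a+\theta z_1-\frac{(1-C\vartheta)\|Z\|_F^2}{2-T+T\alpha+C\|Z\|_F}-\frac{T\alpha^3}{40}.$$
By (26) the linear terms are at most $C\sqrt\epsilon\,\|Z\|_F$. The expression is therefore negative unless $\|Z\|_F^2\le C\epsilon$. In that range we may replace the fraction by $c_T\|Z\|_F^2$, with error
$$C\epsilon(\vartheta+\sqrt\epsilon+T\alpha)\le T\alpha^3/40+C\rho .$$
Maximizing over each $z_a\ge0$ then gives at most $\sum_a\Omega(\ell_a)+C\theta(\theta+\epsilon)+C\rho$, and $\theta(\theta+\epsilon)\le C\rho$.

Finally, $(\nu-2)q+\sum_{j\le m}\Omega(\gamma_j)=-\mathcal D$. Combining these bounds with (18) and (22)–(26) proves (21).

### C. Upper bound for the semicircle

Let $P_0$ project on the eigenvectors of $W_0$ with $\gamma_j>2-x_0$. Since $W'$ is orthogonally invariant, we may give it the same eigenvectors as $W_0$. Its $j$th eigenvalue is $\Theta_{jj}$ for $j\le K$. For $j>K$ it is the $(j-K)$th eigenvalue of the compressed matrix $G$.

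By rigidity, the latter lies within $C\rho$ of the semicircle quantile at level $(j-K)/(N-K)$. This level is at most $j/N$, and for $j\le N/2$ it is at most $j/N-K/2N$. The semicircle density above $2-x_0$ is at most $\sqrt{x_0}/\pi$. By the choice of $K$, every $\gamma_j>2-x_0$ is therefore raised by at least $\kappa$. Outside a negligible event,
$$W_0+\kappa P_0+O\operatorname{diag}(e)O^T\preceq W'+C\rho .\tag{27}$$

To remove $\kappa P_0$, apply (6) to $W_0-x_0P_0$ at $z=2-x_0+1/N$. Compare the sum of logarithms with its semicircle integral. The $O(Nx_0^{3/2})$ terms with $\gamma_j>2-x_0$ are each $O(\log N)$, so
$$\Phi(W_0-x_0P_0)\le\Phi_0-qx_0+C(\epsilon+x_0^{3/2}\log N).\tag{28}$$

Let $t=\kappa/(\kappa+x_0)$. For any symmetric $B$, convexity gives
$$\Phi(W_0+B)\le(1-t)\,\Phi\Big(W_0+\kappa P_0+\frac B{1-t}\Big)+t\,\Phi(W_0-x_0P_0).$$
Take $B=O\operatorname{diag}(e)O^T$ or $B=\sqrt\rho\,uu^T$. In the second case use $u^TXu\le\|X\|$. Bound the first term by (27) and (21), and the second by (28). The terms $q\kappa$ and $-qx_0$ cancel, and $t(\epsilon+x_0^{3/2}\log N)\le C\rho$. This proves (12) and (13).

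### D. Lower bound

In this subsection $x\prec x'$ means $|x|\le x'\log^CN$ outside an event of probability $N^{-10}$. For $N\times m$ matrices we write $(x,x')=\langle x,x'\rangle/Nm$ and $\|x\|_\circ^2=(x,x)$.

We use the Hanson–Wright inequality on the sphere. For a uniform unit vector $n$ in dimension of order $N$, $n^TBn$ differs from its mean by $O_\prec(\|B\|_F/N)$.

#### 1. Trial magnetization

Let $U$ now contain the $k$ leading eigenvectors of $W_0$, with $P=UU^T$ and $P^\perp=1-P$. Let $V^0=\sqrt{Nm}\,U\operatorname{diag}(\sqrt y)$, padded with zero columns. Define
$$b_i=|V_i^0|^2/m-q,\qquad d=\operatorname{diag}(c_Tb_i),\qquad f=P^\perp dV^0 .$$
Then $\operatorname{avg}b_i=0$ and $Eb_i^2\le2\sum_jy_j^2$. Moreover $\max_i|b_i|\le C\sqrt\epsilon\log N$ outside an event of probability $N^{-10}$. Hence $\|f\|_\circ\prec\sqrt\epsilon$ and $\|f\|\prec\epsilon\sqrt{Nm}$.

Let $R=(2+\epsilon-W_0)^{-1}P^\perp$ and $\bar r=\operatorname{Tr}R/(N-k)$. Put $\tilde R=R-\bar rP^\perp$ and $\zeta=\tilde Rf$. The semicircle law gives
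$$\bar r=1+O(\sqrt\epsilon),\qquad\operatorname{Tr}\tilde R^2\le CN\epsilon^{-1/2},\qquad\operatorname{Tr}\tilde R^4\le CN\epsilon^{-5/2}\le CN^2 .$$
Given $U$, the matrix $\tilde R$ is traceless and orthogonally invariant on the range of $P^\perp$. So $u^T\tilde Ru'\prec\epsilon^{-1/4}N^{-1/2}|u||u'|$ for vectors $u,u'$ determined by $U$. We obtain
$$(f,\zeta)\prec\epsilon^{3/2},\qquad\frac{\zeta_i\cdot V_i^0}m\prec\epsilon^{3/4},\qquad\frac{|\zeta_i|^2}m=q_1+O_\prec(\epsilon),\tag{29}$$
where $q_1=\|f\|_\circ^2\operatorname{Tr}\tilde R^2/N\prec\sqrt\epsilon$.

The first two estimates are immediate. For the third, let $u$ be the $i$th column of $P^\perp$, so that $\zeta_i=f^T\tilde Ru$. Decompose $\tilde Ru=c'u+\ell n$, where $n$ is a uniform unit vector orthogonal to $u$ and $U$. Then
$$c'\prec\epsilon^{-1/4}N^{-1/2},\qquad\ell^2=\operatorname{Tr}\tilde R^2/N+O_\prec(1),\qquad|f^Tn|^2/m=\|f\|_\circ^2+O_\prec(\epsilon^{3/2}),$$
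and the estimate follows.

Put $\tilde V=(1-d)V^0-\zeta$. Since $b_i-2qd_i=Td_i$, Eq. (29) gives
$$|\tilde V_i|^2/m=q+q_1+Td_i-2\zeta_i\cdot V_i^0/m+O_\prec(\epsilon).$$
The trial magnetization $V$ is obtained by rescaling each row of $\tilde V$ to
$$|V_i|^2=m(1-\chi_i),\qquad\chi_i=T(1-\epsilon_0-d_i),\qquad\epsilon_0=\sqrt\epsilon\log^2N .$$
Thus $V=\sigma(\tilde V+w)$, where $\sigma^2=(q+T\epsilon_0)/(q+q_1)=1+O_\prec(\sqrt\epsilon)$ and
$$w_i=\Big[\frac{\zeta_i\cdot V_i^0}{qm}+O_\prec(\epsilon)\Big]\tilde V_i .$$
It follows that $\|w\|_\circ\prec\epsilon^{3/4}$ and $(w,dV^0)=(\zeta,f)+O_\prec(\epsilon^{3/2})\prec\epsilon^{3/2}$.

To compute the energy, let $M=2-W_0$ and write
$$\tilde V=(V^0-PdV^0)-Rf-(1-\bar r)f .$$
On the range of $P$ we have $\|M\|\le\kappa$. Also $MRf=f-\epsilon Rf$ and $\|Rf\|_\circ\prec\epsilon^{1/4}$. With (29), these facts give
$$\|M\tilde V+f\|_\circ\prec\epsilon,\qquad(\tilde V,M\tilde V)\le\sum_j(2-\gamma_j)y_j+\|f\|_\circ^2+O_\prec(\epsilon^{3/2}).$$
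Furthermore,
$$\|f\|_\circ^2-2(w,f)\le\|dV^0-w\|_\circ^2=q\operatorname{avg}d_i^2+O_\prec(\epsilon^{3/2}).$$
Therefore
$$(V,MV)\le\sum_j(2-\gamma_j)y_j+q\operatorname{avg}d_i^2+O_\prec(\epsilon^{3/2}).\tag{30}$$
We continue on the event where these estimates hold. It is determined by $U$ and $Rf$. On its complement we use $\Phi\ge-2$.

#### 2. Thermal fluctuations around the magnetization

Let $\mathcal V$ be the span of the columns of $U$, $f$, $Rf$ and $V$. Its dimension is at most $4k$. Let $W_1$ and $W_2$ be the compressions of $W_0$ to $\mathcal V$ and $\mathcal V^\perp$.

Condition on $U$, $Rf$ and $W_1$. The conditional law of $W_0$ is invariant under orthogonal maps fixing $\mathcal V$ pointwise. This has two consequences. First, $W_2$ is orthogonally invariant. Second, the off-diagonal block is symmetric in sign given $W_2$, so by convexity we may replace $W_0$ by $W_1\oplus W_2$ in a lower bound.

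Change the spin measure to $\pi=\prod_i\pi_{V_i}$, whose fields form a matrix $h$. Write $\xi=S-V$, and let $\xi'$ be the projection of $\xi$ on $\mathcal V^\perp$. The partition function becomes
$$e^{\frac\beta2\operatorname{Tr}V^TW_0V-\sum_iI(V_i)}\ \mathbb E_\pi\exp\Big[\langle\beta W_1V-h,\xi\rangle+\frac\beta2\operatorname{Tr}\xi^T(W_1\oplus W_2)\xi\Big].\tag{31}$$
By (19), the rows of $\xi$ are independent, centered and sub-Gaussian with variance parameter $T(1-\epsilon_0/2)$. Also $|h_i|\le C\beta\sqrt m$.

Let $\bar\chi=\operatorname{avg}\chi_i=T(1-\epsilon_0)$. We restrict $\xi$ to the event $\mathcal E$ on which
$$|\langle\beta W_1V-h,\xi\rangle|\le C\sqrt{\beta Nm},\qquad\|\xi-\xi'\|_F^2\le CTkm,$$
$$\|\xi\|_F^2\ge Nm(\bar\chi-CTN^{-1/2}),\qquad\|\xi^T\xi\|\le NT .$$
For large $C$ we have $\pi(\mathcal E)\ge\frac12$. The first three conditions follow from the Chebyshev and Markov inequalities. The fourth holds because a sub-Gaussian sample covariance deviates from its mean by $O(T\sqrt{m/N})\ll T\epsilon_0$ [14].

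On $\mathcal E$, the linear term and the $W_1$ term in the last factor of (31) change $\Phi$ by $O(\rho)$. Since $\|\xi'^T\xi'\|_F^2\ge\|\xi'\|_F^4/m$, we obtain
$$\Phi(W_1\oplus W_2)\ge(V,W_0V)-\frac{2T}m\operatorname{avg}I(V_i)+\frac\beta2\bar\chi^2+\frac{2T}{Nm}\log\mathcal Z(W_2)-C\rho,\tag{32}$$
where
$$\mathcal Z(G)=\mathbb E_\pi\,1_{\mathcal E}\exp\Big[\frac\beta2\operatorname{Tr}\xi'^TG\xi'-\frac{\beta^2}{4N}\|\xi'^T\xi'\|_F^2\Big].$$

#### 3. The second moment

Let $G$ be a GOE matrix compressed to $\mathcal V^\perp$. Then $E\mathcal Z\ge\frac12$. Denote the two-replica Gibbs average of $\mathcal Z$ by $\langle\cdot\rangle_G$, and put $\mathcal O=\beta^2\|\xi_1'^T\xi_2'\|_F^2/2N$. Averaging over $G$ gives
$$E\big[\mathcal Z^2\langle e^{\epsilon_0\mathcal O/4}\rangle_G\big]=\mathbb E_{\pi\otimes\pi}\,1_{\mathcal E}1_{\mathcal E}\,e^{(1+\epsilon_0/4)\mathcal O}\le(\epsilon_0/4)^{-m^2/2}\le N^{m^2}.\tag{33}$$
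For the first inequality, note that $\xi_1'^T\xi_2'=\xi_1^T\xi_2'$, and linearize the square with a standard Gaussian $m\times m$ matrix $B$. Integrate over $\xi_1$ using (19), and use $\|\xi_2^T\xi_2\|\le NT$. What remains is at most the mean of $\exp[\frac12(1-\epsilon_0/4)\|B\|_F^2]$.

By (33) and the Paley–Zygmund and Markov inequalities, there is a set $\mathcal A$ of matrices, of probability at least $N^{-m^2}/32$, on which $\mathcal Z\ge\frac14$ and $\epsilon_0\langle\mathcal O\rangle_G\le Cm^2\log N$. The thermal average of $\xi'\xi'^T$ has squared Frobenius norm $2NT^2\langle\mathcal O\rangle_G$. On $\mathcal A$, the gradient of the convex function $(2T/Nm)\log\mathcal Z$ therefore has norm at most $C\sqrt{\log N/N\epsilon_0}$. Hence
$$\frac{2T}{Nm}\log\mathcal Z(W_2)\ge-\frac C{Nm}-C\sqrt{\frac{\log N}{N\epsilon_0}}\ \operatorname{dist}_F(W_2,\mathcal A).\tag{34}$$

Gaussian concentration gives $E\operatorname{dist}_F(G,\mathcal A)\le Cm\sqrt{\log N/N}$. Couple $W_2$ and $G$ so that they have the same eigenvectors. Interlacing, rigidity and the bound $\sum_j(\gamma_j-\gamma_{j+4k})^2\le Ck^2/N$ give $E\|W_2-G\|_F\le Ck/\sqrt N$. The mean of the right side of (34) is thus at least
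$$-\frac{Cm\log N}{N\sqrt{\epsilon_0}}\ge-CN^{-1/2+\tau}\ge-C\rho .$$

We now insert (20) and (30) into (32). We use $(V,W_0V)=2(1-\bar\chi)-(V,MV)$ and $\varphi(\bar\chi)=\varphi(T)+O(\epsilon_0^3)$, together with
$$\operatorname{avg}\log(\chi_i/\bar\chi)=-\tfrac12\operatorname{avg}d_i^2+O_\prec(\epsilon^{3/2}).$$
By (16), the result is
$$g(\gamma)\ge2+\varphi(T)-\frac Tm\log[T(2-T)]-\sum_j(2-\gamma_j)y_j-\Big(q+\frac T2\Big)Ed_1^2-C\rho .$$
Since $(q+T/2)Ed_1^2=\frac12c_TEb_1^2\le c_T\sum_jy_j^2$, this proves (11).

## IV. Calculating the sample-to-sample fluctuations of the free energy

By (15), it remains to find the law of $\sum_jy_j(\lambda_j-\gamma_j)$. For a function $\psi$, put
$$L(\psi)=\frac1\kappa\sum_j\psi(x_j)(\lambda_j-\gamma_j),\qquad\Sigma^2(\psi)=\frac1{2\pi^2}\int_0^\infty t\,\hat\Xi(t)^2\,dt,$$
where $\Xi(u)=\int_{u^2}^\infty\psi(x)\,dx$ and $\hat\Xi(t)=\int\Xi(u)e^{-itu}du$.

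We use the central limit theorem at the spectral edge [18]. It states that for $\Psi\in C_c^2(\mathbb R)$ and $N^{-2/3+c}\le\kappa\le N^{-c}$, the sum $\sum_j\Psi((2-\lambda_j)/\kappa)$ minus its semicircle value converges in law to a Gaussian of variance $\Sigma^2(-\Psi')$.

Let $\psi$ be smooth and vanish for $x\ge2$. Choose $\Psi$ with $\Psi(x)=\int_x^\infty\psi$ for $x\ge-1$. By Taylor's formula and (7), the sum differs from a constant plus $L(\psi)$ by $O(N^{2\tau'}/k)$. So $L(\psi)$, suitably centered, has the same Gaussian limit.

Two further facts deal with moments and with the jump of our weights at $x=1$. The density of the ordered GOE eigenvalues is log-concave and log-supermodular [19].

Log-concavity is inherited by $L(\psi)$. Convergence in law of log-concave variables implies convergence of moments, so $\operatorname{Var}L(\psi)\to\Sigma^2(\psi)$ for smooth $\psi$.

Log-supermodularity gives $\operatorname{Cov}(\lambda_i,\lambda_j)\ge0$, by the FKG inequality. Hence $\operatorname{Var}L(\psi_1)\le\operatorname{Var}L(\psi_2)$ whenever $|\psi_1|\le\psi_2$. For functions vanishing beyond $x=2$ we also have $\Sigma^2(\psi)\le C\|\Xi\|_{H^1}^2\le C\int_0^2\psi^2$.

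Pass to a subsequence along which $r$ converges. By (9), the weights $ky_j/q$ approach the values at $x_j$ of
$$\psi_r(x)=\big[1-r+\tfrac52r(1-x)\big]1_{x\le1}.$$
They can be written as a fixed smooth function plus a remainder dominated by a smooth function of arbitrarily small $L^2$ norm. The bounds above make the variance of the remainder arbitrarily small. Thus $(k/q\kappa)\sum_jy_j\lambda_j$, centered by its mean, converges in law and in variance to a Gaussian of variance $\Sigma^2(\psi_r)$.

For $\psi_r$ we have $\Xi=(1-r)H_1+\frac54rH_2$, with $H_n(u)=(1-u^2)_+^n$. The transforms are $\hat H_n(t)=\sqrt\pi\,n!\,(2/t)^{n+1/2}J_{n+1/2}(t)$. The Weber–Schafheitlin integral [17] gives
$$\int_0^\infty t\,\hat H_n\hat H_l\,dt=\frac{2\pi\,n!\,l!}{(n+l)\,\Gamma(n+\frac12)\,\Gamma(l+\frac12)} .$$
This equals $4$ for $n=l=1$, and $32/9$ for $(n,l)=(1,2)$ and $(2,2)$. Therefore
$$\Sigma^2(\psi_r)=\frac{18(1-r)^2+40r(1-r)+25r^2}{9\pi^2}=\frac{18+4r+3r^2}{9\pi^2}.\tag{35}$$

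By (4) and (15), $F$ is asymptotically Gaussian with $\Delta F\simeq(Nq\kappa/2k)\,\Sigma(\psi_r)$. Equation (9) gives $N\kappa/k\simeq\frac{3\pi}2(2N/3\pi\bar m)^{1/3}$, and (3) follows. Every subsequence has a further subsequence on which $r$ converges, so the result holds along the full sequence.

The two limiting regimes are
$$\Delta F\simeq\frac{3\sqrt2}4(1-T)\Big(\frac{2N}{3\pi m}\Big)^{1/3}\qquad(N^{4/13+\delta}\le m\ll m_*),\tag{36}$$
$$\Delta F\simeq\frac54(1-T)^{4/5}\Big(\frac{2(2-T)N}{15\pi}\Big)^{1/5}\qquad(m\ge m_*).\tag{37}$$

The mean comes as a by-product. Equations (11), (12) and (15) give $E\Phi=\Phi_0+O(\rho)$, and evaluating (8) yields
$$-\frac2NEF=2-\frac32T+T\log T-\frac Tm\log[T(2-T)]-\frac{(1-T)^2}{(2-T)\bar m}-\frac35(1-T)\Big(1-\frac r7\Big)\kappa+o(\kappa).$$
At $T=0$ and $m$ proportional to $N^{2/5}$, this agrees with Ref. [9].

## V. Conclusion

Throughout the range $m\ge N^{4/13+\delta}$, the low-temperature free energy fluctuates like a weighted sum of about $\min(m,m_*)$ leading eigenvalues of the coupling matrix. For $m\ge m_*$ the condensate has all the dimensions it needs. The leading fluctuations are then independent of $m$, with $\mu=\frac15$. This confirms, for the free energy fluctuations, the crossover scale conjectured in Ref. [6], and it fixes its temperature dependence.

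For smaller $m$ the condensate is confined to fewer modes and the fluctuations grow. With $m=N^a$, the exponent takes every value between $\frac15$ and $\frac3{13}$. Given the Ising value $\frac16$ [2], the fluctuations are not monotone in the number of components.

The derivation rests on standard concentration inequalities and on three results about the GOE: rigidity, the central limit theorem at the edge, and the log-concavity and positive association of the ordered eigenvalues. It uses no replica trick, scaling hypothesis or numerical input. It does use Gaussian couplings, and it does not cover the critical temperature.

The threshold $\frac4{13}$ is where the error $m^{-3/2}$ of our free energy bounds reaches the width $\kappa$ of the condensate. If $\|\bar X\|$ is in fact of order $1/m$, the eigenvector contribution estimated in Sec. II C remains negligible down to $m\sim N^{1/4}$. We therefore expect (36) to hold for all $a>\frac14$ below the crossover, but we have not proved this.
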